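\documentclass[11pt,letterpaper]{article}

\usepackage{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[square,semicolon]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\tail}{\mathrm{tail}}

\title{Optimal Online Maximin Shares with Reordering Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{maximin share} (MMS) fairness when indivisible items arrive online and a bounded number of them may wait in a \emph{reordering buffer}. Without a buffer, deterministic algorithms for $n$ agents can guarantee no positive fraction of the MMS for goods, and only the trivial factor $n$ for chores. We show that a buffer of size $O(n)$ removes both barriers for arbitrary additive valuations, and we determine the best possible ratio exactly, for every $n$. For goods, a buffer of size $6n-1$ yields a $1/H_n$ fraction of the MMS, where $H_n$ is the $n$-th harmonic number. For chores, a buffer of size $5n$ yields the factor $r_n<1.466$ that is known from makespan scheduling on identical machines. No finite buffer does better in either case, even for identical agents, so disagreement among the agents costs nothing. Linear size is necessary: a buffer of size $b\le n-2$ gives no positive guarantee for goods, and for chores the optimal factor with $b\le n-1$ is $n/(b+1)$ up to an additive $1$. Finally, for chores, a buffer of size $n-1$ keeps every partial allocation within a constant factor of the MMS of the chores allocated so far.
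\end{abstract}

\section{Introduction}

Fairness notions for indivisible items fall into two families. Envy-based notions compare an agent's bundle with the bundles of the others. Share-based notions compare it with a benchmark that depends only on her own valuation. The most studied such benchmark is the \emph{maximin share} (MMS) of \citet{Budish11}, which is what an agent can secure by dividing the items into $n$ bundles and receiving the worst one. Exact MMS allocations need not exist, but when all items are available at once, constant approximations do, for goods \citep{KPW18} and for chores \citep{HL21}.

The picture changes when items arrive one at a time and must be assigned immediately. For goods, no deterministic algorithm guarantees any positive fraction of the MMS \citep{ZBW23,NT26}. For chores, none improves on the factor $n$ obtained by giving everything to one agent \citep{STWZ25}. Both statements fail for identical valuations, where the problems are online machine covering and makespan scheduling. The difficulty is therefore caused by the agents' disagreement about the items.

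\citet{AGMP26} recently proposed to equip online fair division algorithms with a \emph{reordering buffer}, a device from scheduling \citep{KKST97} in which a few items can wait before being assigned. They maintain envy-freeness up to one item (EF1) with a buffer of size $(n-1)k$ when each agent uses at most $k$ distinct values. For general valuations, their guarantee depends on the ratio between an agent's largest and smallest non-zero values. They close by asking whether buffers of comparable or smaller size can deliver MMS guarantees.

\subsection{Our Contribution}

We determine what a bounded buffer can achieve for the MMS. Our results hold for all additive valuations, the algorithms use no information about the future, and the buffer sizes depend only on $n$. In short, \emph{with a buffer of linear size, arbitrary agents can be served exactly as well as identical ones}.

\begin{enumerate}[leftmargin=18pt,itemsep=2pt]
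\item \textbf{The optimal ratio for goods.} A buffer of size $6n-1$ suffices for a $1/H_n$-MMS allocation (Theorem~\ref{thm:goods}). This matches the bound of \citet{ELS11}, which holds for every finite buffer and identical valuations. Even in that special case, the best algorithm we know of for $n\ge3$ had ratio $1/(H_{n-1}+1)$, so the theorem also closes the gap for machine covering with a buffer.

\item \textbf{The optimal ratio for chores.} A buffer of size $5n$ suffices for an $r_n$-MMS allocation (Theorem~\ref{thm:chores}), where $r_2=4/3$ and $r_n$ increases to about $1.4659$. \citet{EOW14} showed that $r_n$ is the optimal ratio for identical machines with any large enough buffer. We attain it when every agent has her own cost function.

\item \textbf{Lower bounds on the buffer size.} For goods, a buffer of size $n-2$ gives no positive ratio (Theorem~\ref{thm:small-goods}), whereas size $2n-2$ already gives $1/(H_n+1)$ (Proposition~\ref{prop:warmup}). For chores and every $b\le n-1$, the optimal factor lies between $n/(b+1)$ and $n/(b+1)+1$ (Theorem~\ref{thm:small-chores}).

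\item \textbf{Temporal guarantees.} The results above hold whenever the stream stops and the buffer is emptied. In Section~\ref{sec:temporal} we consider the stricter requirement that every partial allocation be fair on its own. For chores, a buffer of size $n-1$ achieves it with factor $6$. For goods allocated one at a time, it follows from \citet{AGMP26} that no finite buffer achieves any positive factor for two agents.
\end{enumerate}

The scheduling algorithms keep the largest jobs in the buffer and spread the others over the machines in fixed, unequal proportions. We use the same proportions, but neither step carries over. The agents have no common set of largest items. Also, the averaging argument that finds a machine below its target load fails when every agent measures her load differently. We instead maintain a fractional allocation with few split items. For chores, it includes a dummy agent who absorbs the costly items of all agents at once. The buffer is then emptied by bag filling with a priority order tied to the proportions. Since the ratios are tight, the main work is to show that this last step makes up for all rounding losses.

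\subsection{Further related work}

\noindent\textbf{Online maximin shares.}
Other ways around the impossibility results use advance information, such as total values \citep{ZBW23} or the MMS values themselves. With the latter, \citet{BEF26} obtain a $(1-o(1))/H_n$ approximation for goods and show that $1/H_n$ cannot be beaten. \citet{HT26a,HT26b} allow any number of reassignments provided that no agent is made worse off. If each good must be replaced by a weakly better one, their optimal ratio for goods is close to $1/H_n$, but strictly smaller for $n\ge3$. If only the total value must be preserved, they obtain a constant. In our model, all but $O(n)$ assignments are final at every moment. Temporal fairness with irrevocable assignments is studied by \citet{ELLNT25} and, for the MMS, by \citet{CLT26}.

\noindent\textbf{Ordinal algorithms.}
Harmonic proportions also govern the MMS guarantees of picking sequences for goods \citep{ABM16,HS21}. For chores, picking sequences cannot beat $3/2$ when $n$ is large \citep{FH23}. Our factor is below $3/2$, and our algorithm uses the actual costs.

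\noindent\textbf{Tools.}
Keeping only a few decisions fractional along a stream goes back to \citet{BG81}, and the cycle removal and forest rounding that we use are standard \citep{LST90,SS22}. The slots of our algorithm for goods are updated by the insertion procedure of \citet{HT26a}, which rests on the monotonicity of picking sequences \citep{CSS21}. For chores we use the reduction to ordered instances of \citet{BL16}, the heterogeneous first-fit-decreasing rule of \citet{HL21} \citep[see also][]{HS23}, and the pairing bound of \citet{Graham69}. Bag filling with priorities among the agents appears in \citet{AGST24}.

\section{Preliminaries}\label{sec:prelims}

Let $[z]=\{1,\dots,z\}$ and $H_z=\sum_{j\in[z]}1/j$. There is a set $N=[n]$ of $n\ge2$ agents and a finite set $M$ of indivisible items. In an instance of \emph{goods}, agent $i$ has an additive valuation $v_i\ge0$. In an instance of \emph{chores}, she has an additive cost function $c_i\ge0$. We write $\tail_i^\ell(S)$ for her total value, or cost, of the set $S$ after its $\ell$ items of largest value, or cost, are deleted. This is $0$ if $|S|\le\ell$.

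\begin{definition}[Maximin share]
The maximin share of agent $i$ for a set $S$ is $\MMS_i(S)=\max\min_j v_i(S_j)$ for goods and $\MMS_i(S)=\min\max_j c_i(S_j)$ for chores, where the outer optimum is over partitions $(S_1,\dots,S_n)$ of $S$. An allocation $(A_1,\dots,A_n)$ of $S$ is \emph{$\alpha$-MMS} if every agent $i$ has $v_i(A_i)\ge\alpha\,\MMS_i(S)$, respectively $c_i(A_i)\le\alpha\,\MMS_i(S)$.
\end{definition}

Deleting $\ell$ goods leaves at least $n-\ell$ parts of a partition intact. Hence, for goods,
\begin{equation}\label{eq:tps}
\MMS_i(M)\le\tau_i:=\min_{0\le\ell<n}\frac{\tail_i^\ell(M)}{n-\ell}\,.
\end{equation}
The quantity $\tau_i$ is the truncated proportional share of \citet{BEF22}.

We use two vectors of weights, $w$ for goods and $\bar w$ for chores:
\begin{equation}\label{eq:weights}
w_i=\frac1{iH_n}\,,\qquad \bar w_i=\min\Big\{\frac{r_n}{n},\ \frac{r_n-1}{n-i}\Big\}\,,
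\end{equation}
with $\bar w_n=r_n/n$. Here $r_n>1$ is the unique number for which $\sum_i\bar w_i=1$. The sequence $(r_n)$ is non-decreasing and converges to about $1.4659$ \citep[Lemma~2 of the arXiv version]{AH17}. Since $r_2=4/3$ and $r_5=125/89$, we have
\begin{equation}\label{eq:rn}
r_n\ge4/3\ \text{ for all }n\ge2\,,\qquad r_n\ge7/5\ \text{ for all }n\ge5\,.
\end{equation}

\subsection{Online Fair Division with a Buffer}

We follow the model of \citet{AGMP26}. Items arrive one at a time, and $M^t$ is the set of the first $t$ items. The values of an item are revealed when it arrives, and the length of the stream is unknown. Assignments are irrevocable. With a \emph{buffer of size $b$}, at most $b$ items may be unallocated at the end of each step, and these must be allocated once the stream ends. All algorithms are deterministic.

An algorithm \emph{guarantees $\alpha$-MMS} if its final allocation is $\alpha$-MMS on every stream. The stream may stop at any time. So, after each step $t$, the contents of the buffer complete the current allocation to an $\alpha$-MMS allocation of $M^t$.

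In the SAS model of \citet{AGMP26} at most one item is allocated per step, while in their DAB model any number may be. The distinction only matters in Section~\ref{sec:temporal}, because an item whose owner has been decided can stay in the buffer until its place is needed. Elsewhere we allocate such items at once.

\subsection{Sharing Few Items}

A \emph{fractional allocation} $x$ gives each agent $i$ a share $x_{ig}\ge0$ of each item $g$, with $\sum_ix_{ig}=1$. Its \emph{support} is the bipartite graph with an edge $(i,g)$ whenever $x_{ig}>0$. An item is \emph{split} if it has at least two neighbors.

\begin{lemma}\label{lem:forest}
Consider a fractional allocation of goods, or of chores, among $p$ agents.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item It can be turned into one with acyclic support in which no agent is worse off. Then at most $p-1$ items are split.
\item If its support is acyclic, it can be rounded so that unsplit items keep their owners and the following holds. For goods, each agent loses her share of at most one good, and one prescribed agent loses nothing. For chores, each agent receives at most one split chore.
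\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a cycle $i_1,g_1,\dots,i_k,g_k$, where $g_j$ is adjacent to $i_j$ and $i_{j+1}$, with indices modulo $k$. Suppose that some agent on it has value or cost $0$ for one of her two items on the cycle. If the item is a good, she hands her share to its other neighbor on the cycle. If it is a chore, she takes that neighbor's share. If there is no such agent, move an amount $\varepsilon_j$ of $g_j$ from $i_j$ to $i_{j+1}$ for every $j$, with the ratios of the $\varepsilon_j$ chosen to keep $i_2,\dots,i_k$ indifferent. One of the two common signs leaves $i_1$ no worse off, and we scale the move until a share vanishes. In each case an edge disappears and none appears, so repeating this yields a forest. A forest on $p$ agents and $s$ split items has at least $2s$ and at most $p+s-1$ edges, so $s\le p-1$.

(b) Root every tree at an agent, making the prescribed agent a root. Give each split good to its parent, and each split chore to one of its children. The claims hold because an agent has at most one parent and a root has none.
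\end{proof}

To \emph{share} a stream of items with weights $y_1,\dots,y_p$ summing to $1$, we give agent $i$ a share $y_i$ of each new item, apply Lemma~\ref{lem:forest}(a) to the unallocated items, and allocate those that are not split. At most $p-1$ items wait at any time. If $P$ is the set of items shared so far and $A_i$ is the part allocated to agent $i$, then for goods
\begin{equation}\label{eq:share}
v_i(A_i)+\sum_{g\text{ waiting}}x_{ig}v_i(g)\ \ge\ y_i\,v_i(P)\,,
\end{equation}
and the reverse inequality holds for chores.

All our algorithms run in polynomial time. The only point to check is the length of the numbers $x_{ig}$. We use $x$ only through linear invariants such as \eqref{eq:share}, so in each step it can be replaced by a basic feasible solution of these invariants before cycles are removed.

\section{Impossibility Results That Set the Target}\label{sec:impossibility}

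We first record the limit for chores without a buffer, which we use in Section~\ref{sec:small}.

\begin{theorem}[\citet{STWZ25}]\label{thm:stwz}
For every $n$ and $\varepsilon>0$, no online algorithm without a buffer guarantees $(n-\varepsilon)$-MMS for chores.
\end{theorem}

With a buffer of any fixed size, the following bounds from scheduling apply. We repeat their short proofs because they explain the weights in \eqref{eq:weights}.

\begin{theorem}[\citet{ELS11,EOW14}]\label{thm:limits}
For every buffer size $b$, no algorithm guarantees $\alpha$-MMS with $\alpha>1/H_n$ for goods, or with $\alpha<r_n$ for chores, even if the agents are identical.
\end{theorem}

\begin{proof}
Present $K$ unit items, and let $a_i$ be the number allocated to agent $i$ so far. Then $K-b\le\sum_ia_i\le K$. In both cases we let $K$ tend to infinity.

For goods, rename the agents so that $a_1\ge\dots\ge a_n$. Some $i$ has $a_i\le w_iK$. Present $n-i$ goods of value $K$. One of the agents $i,\dots,n$ gets none of them and ends with at most $K/(iH_n)+b$, while the MMS is at least $\lfloor K/i\rfloor$.

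For chores, rename them so that $a_1\le\dots\le a_n$. Some $i$ has $a_i\ge\bar w_i(K-b)$. If $\bar w_i=r_n/n$, stop; the MMS is $\lceil K/n\rceil$. Otherwise present $i$ chores of cost $K/(n-i)$, so that the MMS is at most $\lceil K/(n-i)\rceil$. Either some agent gets two of them, or one of the agents $i,\dots,n$ gets one and bears a cost of at least $(K+(r_n-1)(K-b))/(n-i)$.
\end{proof}

\section{A Framework Based on Unequal Sharing}\label{sec:main}

Theorem~\ref{thm:limits} uses identical agents, and one might expect disagreement to make things worse, as it does without a buffer. Our two main results show that it does not.

\begin{theorem}\label{thm:goods}
For goods with arbitrary additive valuations, Reserve-and-Share (Algorithm~\ref{alg:goods}) with a buffer of size $6n-1$ guarantees $1/H_n$-MMS. In fact, every agent $i$ receives value at least $\tau_i/H_n$.
\end{theorem}

\begin{theorem}\label{thm:chores}
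For chores with arbitrary additive costs, Share-and-Pack (Algorithm~\ref{alg:chores}) with a buffer of size $5n$ guarantees $r_n$-MMS.
\end{theorem}

\subsection{An Illustrative Algorithm for Goods}

Part of the buffer is organized as a line of \emph{slots}. Each slot belongs to an agent and initially holds a placeholder good that is worthless to everyone. An arriving good is carried along the line. At each slot, if the owner strictly prefers the carried good to the stored one, the two are exchanged. The good that leaves the last slot joins the \emph{pool} $P$, which is shared with the weights $w$. Note that $P$ includes the pool goods that have already been allocated.

\begin{lemma}\label{lem:slots}
After every step, the owner of a slot values its good at least as much as any good in a later slot or in the pool.
\end{lemma}

\begin{proof}
In one step, the set of goods in later slots or in the pool gains one good, namely the one that the slot passes on. The slot keeps a good that its owner values at least as much as both this good and the good it held before.
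\end{proof}

One slot per agent already comes close to the optimum.

\begin{proposition}\label{prop:warmup}
For goods, a buffer of size $2n-2$ suffices to guarantee $1/(H_n+1)$-MMS.
\end{proposition}

\begin{proof}
Use $n-1$ slots, owned by agents $n,n-1,\dots,2$ in this order. At the end, give each agent $i\ge2$ the good $f_i$ in her slot, and round the pool so that agent $1$ loses nothing. By Lemma~\ref{lem:slots}, $f_i$ makes up for the share that $i$ loses. So the final value $u_i$ of every agent satisfies $u_i\ge w_iv_i(P)$, and $u_i\ge v_i(f_i)$ if $i\ge2$. Delete the goods in the first $n-i$ slots. The other $i-1$ slots hold goods worth at most $u_i$ each to agent $i$. By \eqref{eq:tps},
\[ i\,\tau_i\le v_i(P)+(i-1)u_i\le(iH_n+i-1)\,u_i\,. \qedhere\]
\end{proof}

\subsection{The Optimal Guarantee for Goods}

To remove the remaining loss, we use five rounds of slots. In each round the owners are $n,n-1,\dots,1$, in this order. At the end, let $R$ be the set of goods in the slots, let $f_i$ be the good in the first slot of agent $i$, and let $R_i$ be the set of goods in her other four slots. These goods no longer go automatically to the owners of the slots. Instead, every agent receives from $R$ just enough to reach her target.

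\begin{algorithm}[t]
\caption{Reserve-and-Share}\label{alg:goods}
\begin{algorithmic}[1]
\For{each arriving good}
\State carry it along the $5n$ slots, and share the good that comes out with weights $w$
\EndFor
\State \textbf{Finalization:} round the pool so that agent $1$ loses nothing
\State $\theta_i\gets\tau_i/H_n-v_i(A_i)$ for all $i$ \Comment{$S$ is \emph{acceptable} to $i$ if $v_i(S)\ge\theta_i$}
\State $U\gets\{i:\theta_i>0\}$ \Comment{an agent leaves $U$ once she takes something}
\For{$i=n,\dots,1$} \Comment{Phase 1}
\If{$i\in U$ and a remaining good of $R$ is acceptable to $i$}
\State $i$ takes such a good from the earliest possible slot
\EndIf
\EndFor
\State every $j\in U$ to whom $R_j$ is acceptable takes $R_j$ \Comment{Phase 2}
\While{the remaining goods are together acceptable to some agent of $U$} \Comment{Phase 3}
\State add them to a bag one by one until it is acceptable to some agent of $U$
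\State the agent of $U$ with the largest index to whom it is acceptable takes the bag
\EndWhile
\State allocate the leftover goods arbitrarily
\end{algorithmic}
\end{algorithm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:goods}}]
The buffer holds at most $5n$ goods in the slots and $n-1$ split goods.

We first check that Phase~2 is well defined. In Phase~1, $f_i$ is still available at the turn of agent $i$, and she takes nothing from a later slot. This follows by induction: her predecessors took goods only from slots before that of $f_i$, and if a good in a later slot is acceptable to her, then so is $f_i$ by Lemma~\ref{lem:slots}. Hence all the sets $R_j$ survive Phase~1.

An agent who is not in $U$ at the end has value at least $\tau_i/H_n$. Suppose that some agent $i$ stays in $U$, and write $\theta=\theta_i>0$. She took nothing in Phases~1 and~2. Thus every good available at her turn in Phase~1, including $f_i$, is worth less than $\theta$ to her, and $v_i(R_i)<\theta$.

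Let $\ell\le n-i$ be the number of agents $j>i$ who took a good in Phase~1, and let $k=n-\ell$, so that $i\le k\le n$. Let $T$ be the value for agent $i$ of $R$ without these $\ell$ goods. We bound $T$ by considering where the other goods went.
\begin{itemize}[leftmargin=16pt,itemsep=0pt]
\item \emph{Each agent $j<i$ took less than $\theta$.} In Phase~1, her good was available at the turn of $i$. In Phase~2, $v_i(R_j)\le v_i(R_i)$, because $i$ precedes $j$ in every round of slots. In Phase~3, a bag acceptable to $i$ would not have gone to $j$.
\item \emph{Each of the other $k-i$ agents $j>i$ took less than $2\theta$.} In Phase~2, $v_i(R_j)\le v_i(f_i)+v_i(R_i)$, because each slot of $R_j$ comes after the slot of $i$ in the previous round. In Phase~3, the bag was worth less than $\theta$ before its last good was added, and this good is worth less than $\theta$.
\item \emph{The leftover goods are worth less than $\theta$ in total.}
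\end{itemize}
Therefore $T<(i-1)\theta+2(k-i)\theta+\theta=(2k-i)\theta$.

Let $q$ be the value that agent $i$ lost when the pool was rounded. By \eqref{eq:share}, we have $\theta\le\tau_i/H_n-v_i(P)/(iH_n)+q$. By \eqref{eq:tps}, we have $k\tau_i\le v_i(P)+T$. Since $i\le k\le n$,
\begin{equation}\label{eq:goods-final}
H_n(\theta-q)\le\tau_i-\frac{v_i(P)}{i}\le\tau_i-\frac{v_i(P)}{k}\le\frac Tk<\Big(2-\frac in\Big)\theta\,.
\end{equation}

If $i=1$, then $q=0$ and \eqref{eq:goods-final} gives $H_n<2-1/n$. This is false, as $H_n\ge1+\sum_{j=2}^n\frac1{j(j-1)}=2-1/n$.

If $i\ge2$, she lost a share of at most one pool good, and each of the four goods of $R_i$ is worth at least as much as that good. So $q\le v_i(R_i)/4<\theta/4$, and \eqref{eq:goods-final} gives $H_n<\frac83(1-1/n)$. This is false for $n=2$ and $n=3$. For $n\ge4$, passing from $n-1$ to $n$ increases the left side by $\frac1n$ and the right side by $\frac{8}{3n(n-1)}\le\frac1n$, so it remains false. Hence $U$ is empty at the end.
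\end{proof}

\subsection{The Optimal Guarantee for Chores}

For chores, reserving items for individual agents is not enough. We would like each agent to be charged nothing for her $L$ costliest chores, where $L=\Theta(n)$. Storing all these chores could take $nL$ places. The next lemma achieves the same effect with $L+n$.

\begin{lemma}\label{lem:dummy}
For every integer $L\ge1$, there is an algorithm with a buffer of size $L+n$ whose partial allocation satisfies $c_i(A_i)\le\bar w_i\,\tail_i^L(M^t)$ for every agent $i$ after every step $t$.
\end{lemma}

\begin{proof}
Add a dummy agent $0$ for whom every chore costs $1$. We maintain a fractional allocation $x$ of the buffered chores among $N\cup\{0\}$ such that
\begin{equation}\label{eq:dummy}
\sum_gx_{0g}\le L\,,\qquad c_i(A_i)+\sum_gx_{ig}c_i(g)\le\bar w_i\,\tail_i^L(M^t)\quad\text{for all }i\in N\,.
\end{equation}
When a chore $h$ arrives at step $t$, give all of it to the dummy. If the dummy now holds a total amount of at most $L$, then \eqref{eq:dummy} is preserved. Otherwise it holds $L+\varepsilon$ for some $\varepsilon\in(0,1]$, and $t>L$. Let $\delta_i$ be the $L$-th largest cost of agent $i$ in $M^{t-1}$. Then
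\[\tail_i^L(M^t)-\tail_i^L(M^{t-1})=\min\{c_i(h),\delta_i\}\,.\]
To restore \eqref{eq:dummy}, it suffices that each agent $i$ takes from the dummy an amount $\varepsilon\bar w_i$ of chores that cost her at most $\min\{c_i(h),\delta_i\}$.

The agents with $c_i(h)\le\delta_i$ go first and take their amounts from $h$, which is possible because these sum to at most $1$. The other agents follow one by one. When it is the turn of such an agent $i$, the dummy still holds at least $L+\varepsilon\bar w_i$. At most $L$ chores of $M^t$ cost her more than $\delta_i$. So the dummy holds at least $\varepsilon\bar w_i$ of chores that cost her at most $\delta_i$, and she takes this amount.

Finally, apply Lemma~\ref{lem:forest}(a) to all $n+1$ agents, which preserves \eqref{eq:dummy}, and allocate every chore held entirely by a real agent. At most $n$ split chores remain, together with at most $L$ chores held entirely by the dummy.
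\end{proof}

We apply the lemma with $L=4n$. It remains to distribute the at most $5n$ chores left at the end. Write $r=r_n$, and let $c_i^1\ge c_i^2\ge\cdots$ be the costs of agent $i$ for all the chores of $M$, padded with zeros. Define
\begin{equation}\label{eq:lambda}
\lambda_i=\max\Big\{\frac{c_i(M)}n,\ \ c_i^1,\ \ 3c_i^{2n+1},\ \ \max_{k\in[n]}\min\big\{c_i^k+c_i^{2n+1-k},\,3c_i^{2n+1-k}\big\}\Big\}\,.
\end{equation}
Then $\lambda_i\le\MMS_i(M)$. This is clear for the first three terms. For the last, consider how a partition distributes the $2n+1-k$ costliest chores. Either some part has three of them, or at most $k-1$ parts have exactly one. In the second case, one of the $k$ costliest chores shares its part with another of these chores.

The \emph{capacity} of agent $i$ is $\kappa_i=r\lambda_i-\bar w_i\,\tail_i^{4n}(M)$. By Lemma~\ref{lem:dummy}, she can bear this much additional cost. Put $\omega_i=n\bar w_i\le r$ and $Q_i=\frac1n\sum_{p\le4n}c_i^p$. Since $\tail_i^{4n}(M)\le n\lambda_i-nQ_i$,
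\begin{equation}\label{eq:capacity}
\kappa_i\ge(r-\omega_i)\lambda_i+\omega_iQ_i\ge0\,.
\end{equation}
We first distribute the \emph{ranks} $1,\dots,5n$ in place of actual chores. For a set $X$ of ranks, write $c_i(X)=\sum_{p\in X}c_i^p$, and say that $X$ \emph{fits} agent $i$ if $c_i(X)\le\kappa_i$.

\begin{algorithm}[t]
\caption{Share-and-Pack}\label{alg:chores}
\begin{algorithmic}[1]
\State process the arriving chores as in Lemma~\ref{lem:dummy}, with $L=4n$
\State \textbf{Finalization:} $U\gets N$
\For{rounds $1,\dots,n$}\label{line:pack}
\State $X\gets\emptyset$
\For{each unassigned rank $p\in[5n]$, in increasing order}
\State add $p$ to $X$ if $X\cup\{p\}$ fits some agent of $U$
\EndFor
\State assign the bag $X$ to the agent of $U$ with the largest index whom it fits\label{line:priority}
\State remove this agent from $U$
\EndFor
\State pad the buffer to $5n$ chores with placeholders of cost $0$
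\For{$p=5n,\dots,1$}
\State the agent who holds rank $p$ takes her cheapest remaining chore
\EndFor
\end{algorithmic}
\end{algorithm}

The capacities differ, and that of an agent with a large index can be far below her MMS. The usual analysis of first-fit-decreasing therefore does not apply. The priority rule in line~\ref{line:priority} compensates for this: the larger the index of an agent, the more of the bags given to others must be too costly for her.

\begin{lemma}\label{lem:pack}
The loop in line~\ref{line:pack} of Algorithm~\ref{alg:chores} assigns all $5n$ ranks.
\end{lemma}

\begin{proof}
We first show that in each round the smallest unassigned rank, if there is one, enters the bag. By induction, in round $t$ this rank is some $p\ge t$. Only $t-1$ agents have left, so $U$ contains some $j\le t$. Using \eqref{eq:capacity} with $\lambda_j\ge c_j^j$ and $Q_j\ge(j/n)c_j^j$, we get
\[\kappa_j\ge\big(r-(n-j)\bar w_j\big)c_j^j\ge c_j^j\ge c_j^p\,,\]
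as required.

Now suppose that some rank is never assigned, and let $z$ be the smallest one. By the above, $z>n$. Let $i$ be the agent who receives the last bag. From here on all costs are hers, and we drop the subscript $i$. Put
\[s=c^z\,,\qquad y=\frac1n\sum_{4n<p\le5n}c^p\,,\qquad u=r-1\,,\qquad\beta=1-\frac in\,.\]
By \eqref{eq:weights} and \eqref{eq:rn}, we have $u\ge1/3$ and $\omega\beta\le u$, with equality in the latter if $\omega<r$. The first $n$ ranks cost at least $s$ each, and the next $3n$ cost at least $y$ each. Hence
\begin{equation}\label{eq:Q}
Q\ge s+3y\,,\qquad\lambda\ge Q+y\,.
\end{equation}

Agent $i$ was in $U$ in every round, and $z$ was rejected in every round. So every bag $X$ satisfies
\begin{equation}\label{eq:reject}
c\big(X\cap[z-1]\big)+s>\kappa\,.
\end{equation}
Moreover, the $i-1$ bags assigned to agents with smaller index do not fit her, so they cost more than $\kappa$ each. Adding up all the bags and the rank $z$ gives $n(Q+y)>n\kappa-(n-i+1)s+s$. With \eqref{eq:capacity}, this becomes
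\begin{equation}\label{eq:volume}
\beta s>(r-\omega)\lambda+(\omega-1)Q-y\,.
\end{equation}
In particular $\lambda>0$, since otherwise both sides vanish.

\emph{Case 1: $\omega\ge1$.} Then $\beta\le u$. By \eqref{eq:Q}, the right side of \eqref{eq:volume} is at least $uQ-y\ge us+(3u-1)y\ge\beta s$. This is a contradiction.

\emph{Case 2: $\omega<1$.} Then $\beta=u/\omega$. Substituting $Q\le\lambda-y$ in \eqref{eq:volume} gives $\beta s>u\lambda-\omega y$, that is,
\begin{equation}\label{eq:large}
s>\omega\lambda-\frac{\omega^2}{u}\,y\,.
\end{equation}
We deduce that her capacity is at least $\lambda$, and that the rank $z$ is expensive.

First, $\omega^2/u\le3$, so \eqref{eq:Q} and \eqref{eq:large} give $Q>\omega\lambda$. By \eqref{eq:capacity},
\begin{equation}\label{eq:kappa}
\kappa\ge\big(r-\omega(1-\omega)\big)\lambda\ge(r-1/4)\lambda\ge\lambda\,.
\end{equation}

Second, we claim that $s>\lambda/3$. Let $\gamma=\omega^2/(4u)\le3/4$. By \eqref{eq:Q}, $y\le(\lambda-s)/4$, so \eqref{eq:large} gives $(1-\gamma)s>(\omega-\gamma)\lambda$. It thus suffices to show that $\omega-\gamma\ge(1-\gamma)/3$, which is the same as
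\[\phi(\omega):=\omega-\frac{\omega^2}{6u}\ge\frac13\,.\]
The function $\phi$ is increasing on $[0,1]$, because $3u\ge1$. If $n\ge5$, then $\omega\ge u\ge2/5$ by \eqref{eq:rn}, and $\phi(\omega)\ge\phi(u)=5u/6\ge1/3$. If $n\le4$, then $\beta\le3/4$, so $\omega\ge4u/3$ and $\phi(\omega)\ge\phi(4u/3)=28u/27>1/3$. This proves the claim.

Since $3s>\lambda\ge3c^{2n+1}$, we have $z\le2n$. Let $k=2n+1-z\in[n]$. By \eqref{eq:lambda}, $\lambda\ge\min\{c^k+s,3s\}$, and hence
\begin{equation}\label{eq:pair}
c^k+s\le\lambda\,.
\end{equation}
Every bag contains a rank below $z$, namely the smallest rank that was unassigned in its round. There are fewer than $2n$ ranks below $z$, so some bag contains exactly one. Take the last such bag. Let $t$ be its round and let $a\ge t$ be that rank. Each of the $n-t$ later bags contains at least two ranks strictly between $a$ and $z$. Therefore
\[z\ge a+2(n-t)+1\ge2n+1-a\,,\]
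which means that $a\ge k$. By \eqref{eq:pair} and \eqref{eq:kappa}, $c^a+s\le c^k+s\le\lambda\le\kappa$. This contradicts \eqref{eq:reject}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:chores}}]
By Lemma~\ref{lem:dummy}, the buffer holds at most $5n$ chores. By Lemma~\ref{lem:pack}, every rank has a holder, so the last loop empties the buffer. When rank $p$ is processed, $p$ chores remain, and the cheapest of them costs its holder $i$ at most $c_i^p$. Her bag fits her, so she receives a total cost of at most $\kappa_i$ from the buffer. Her final cost is at most $\bar w_i\,\tail_i^{4n}(M)+\kappa_i=r\lambda_i\le r\,\MMS_i(M)$.
\end{proof}

\subsection{Limitations of Smaller Buffers}\label{sec:small}

We now show that the buffer must grow linearly with $n$. For goods, the guarantee collapses entirely below $n-1$. The adversary runs $n-1$ games in parallel, so that some game is always unprotected by the buffer. Each game uses geometrically growing values, in the spirit of \citet{STWZ25}.

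\begin{theorem}\label{thm:small-goods}
For goods, no algorithm with a buffer of size $b\le n-2$ guarantees $\alpha$-MMS for any $\alpha>0$.
\end{theorem}

\begin{proof}
Fix a large number $K$. Every good has a \emph{type} $j\in[n-1]$, and only agents $j$ and $n$ value a good of type $j$. The adversary always presents a good whose type does not occur in the buffer, which is possible since $b\le n-2$.

The goods of type $j$ are divided into consecutive \emph{streaks}, and a streak finishes with its first good that is allocated to agent $j$. When a good of type $j$ is presented, all earlier goods of this type have been allocated. So the adversary knows the number $h$ of goods that precede it in its streak. Its value to agent $n$ is $K^h$. Its value to agent $j$ is a number $V$ that is common to the streak and exceeds $K$ times her total value for all earlier streaks.

If $n$ goods of one streak of type $j$ have been allocated to agents other than $j$, the adversary stops. No good of type $j$ is then in the buffer. Agent $j$ ends with less than $V/K$, while her MMS is at least $V$.

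Otherwise $h\le n-1$ throughout, and the adversary presents $m$ goods. Agent $n$ misses the last good of every finished streak, so she gets at most a $1/(K-1)$ fraction of her value for that streak. The unfinished streaks contain all the buffered goods, and they have at most $n^2$ goods in total. Hence
\[v_n(A_n)\le\frac{v_n(M)}{K-1}+n^2K^{n-1}\,,\qquad\MMS_n(M)\ge\frac{v_n(M)}n-K^{n-1}\,,\]
where the second bound comes from adding each good to a currently least valuable part. Since $v_n(M)\ge m$, letting $m$ grow shows that the ratio is at most $n/(K-1)$. As $K$ was arbitrary, the theorem follows.
\end{proof}

For chores, the guarantee degrades gradually, and we determine it up to an additive $1$.

\begin{theorem}\label{thm:small-chores}
For chores and every $b\in\{0,\dots,n-1\}$, a buffer of size $b$ suffices to guarantee $\big(\frac n{b+1}+1\big)$-MMS, and no algorithm with such a buffer guarantees $\alpha$-MMS for $\alpha<\frac n{b+1}$.
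\end{theorem}

\begin{proof}
For the upper bound, share the stream equally among $b+1$ of the agents and round at the end. By Lemma~\ref{lem:forest}, each of them bears at most $c_i(M)/(b+1)$ plus one chore, and both $c_i(M)/n$ and the cost of any one chore are at most $\MMS_i(M)$.

For the lower bound, take an algorithm that guarantees $\alpha$-MMS with a buffer of size $b$. We use it to build one without a buffer. When a chore arrives, feed $b+1$ copies of it to the given algorithm. At least one of these copies must be allocated right away, and we give the real chore to its recipient. The real cost of every agent is at most her cost in the simulation. Her MMS in the simulation is at most $b+1$ times her real MMS. So the new algorithm guarantees $(b+1)\alpha$-MMS, and Theorem~\ref{thm:stwz} gives $(b+1)\alpha\ge n$.
\end{proof}

\section{Temporal Maximin Shares}\label{sec:temporal}

So far, fairness at time $t$ has taken the contents of the buffer into account. The temporal notions of \citet{AGMP26} are stricter, as they judge each partial allocation by itself.

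\begin{definition}
An algorithm is \emph{$\alpha$-temporal-MMS} if, at every step, including the steps that empty the buffer, its partial allocation is an $\alpha$-MMS allocation of the set of items allocated so far.
\end{definition}

For chores, the new obstacle is that a buffered chore may be far costlier than everything allocated so far. We avoid it by never storing such a chore.

\begin{theorem}\label{thm:temporal}
For chores with arbitrary additive costs, there is a $6$-temporal-MMS algorithm in the SAS model with a buffer of size $n-1$.
\end{theorem}

\begin{proof}
Let $I$ be the set of chores allocated so far, and let $m_i$ be the largest cost of agent $i$ for a chore of $I$, with $m_i=0$ if $I=\emptyset$. Suppose that a chore $g$ arrives. If $c_i(g)>2m_i$ for some agent $i$, allocate $g$ to one such agent and call it a \emph{record}. Otherwise add $g$ to the pool $P$ and give each agent a share $1/n$ of it. If $n$ chores are now unallocated, apply Lemma~\ref{lem:forest}(a) and allocate one unsplit chore to its holder. When the stream ends, apply both parts of Lemma~\ref{lem:forest} and allocate the remaining chores one at a time.

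Consider any step and any agent $i$. Each of her records costs her more than twice the previous one, so together they cost at most $2m_i$. Since $m_i$ never decreases, every buffered chore costs her at most $2m_i$, and thus $c_i(P)\le c_i(I)+2(n-1)m_i$. The pool chores that she has received cost at most $c_i(P)/n$, apart from at most one chore from the final rounding. If she has received that chore, it belongs to $I$ and costs at most $m_i$. In total,
\[c_i(A_i)\le2m_i+\frac{c_i(I)}n+2m_i+m_i\le6\,\MMS_i(I)\,.\qedhere\]
\end{proof}

By Theorem~\ref{thm:small-chores}, a buffer of size $\Omega(n)$ is necessary for any constant factor. For goods, the analogous statement fails.

\begin{proposition}\label{prop:temporal-goods}
For goods and two agents, no algorithm in the SAS model with a buffer of fixed size is $\alpha$-temporal-MMS for any $\alpha>0$.
\end{proposition}

\begin{proof}
An allocation of goods is $\beta$-EF1 if $v_i(A_i)\ge\beta\,\tail_i^1(A_j)$ for all agents $i\ne j$. \citet[Theorem~4.10]{AGMP26} show that for two agents, every $\beta\in(0,1]$, and every buffer size, no algorithm in the SAS model keeps all its partial allocations $\beta$-EF1. Now let $(A_1,A_2)$ be $\alpha$-MMS with $\alpha\le1$, and let $\{i,j\}=\{1,2\}$. Agent $i$ can greedily divide $A_j$ into two parts whose values differ by at most one good. So $\MMS_i(A_1\cup A_2)\ge\tail_i^1(A_j)/2$, and the allocation is $\alpha/2$-EF1.
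\end{proof}

\section{Discussion and Open Questions}

We have shown that a buffer of linear size lets online algorithms achieve $1/H_n$-MMS for goods and $r_n$-MMS for chores under arbitrary additive valuations. Larger buffers do not improve these ratios, and sublinear buffers do not come close to them. The results can also be read in terms of recourse. Running the finalization provisionally after every arrival maintains a complete allocation with the same ratios, in which only $O(n)$ items change hands per step.

Several questions remain. We have not optimized the constants in the buffer sizes. For goods, the smallest buffer that allows a positive ratio lies between $n-1$ and $2n-2$, and it would be interesting to know it exactly. For temporal guarantees, we do not know the best factor for chores, and Proposition~\ref{prop:temporal-goods} does not cover the DAB model. Finally, since a logarithmic loss is unavoidable for goods, one may prefer to relax the benchmark and ask for the full maximin share with respect to $d>n$ parts. The construction in Theorem~\ref{thm:limits} suggests that the threshold is near $d=\frac{e}{e-1}\,n$, and we leave open whether a bounded buffer attains it.

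\end{document}
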